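\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\setlist[enumerate]{label=\textnormal{(\roman*)},leftmargin=2.6em}
\newcommand{\R}{\mathbb R}
\newcommand{\RN}{\mathbb R^N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}

\title[Exact multiplicity for the Born--Infeld problem]{Exact multiplicity of normalized solutions for the nonlinear Born--Infeld problem with rapid growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count the positive solutions of
\[
-{\rm div}\Big(\frac{\nabla u}{\sqrt{1-|\nabla u|^2}}\Big)+\mu u=f(u)\quad\text{in }\RN,\qquad \int_{\RN}u^2\,dx=2m^2,
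\]
where $N\ge3$, $m$ is given and $\mu>0$ is unknown. The nonlinearity is Sobolev-supercritical and grows rapidly. This covers all large powers, and all small multiples of a nonlinearity of regular superpolynomial growth. We prove that the positive solutions form one curve, along which the mass has exactly one critical point, a nondegenerate minimum. This gives the exact number of positive solutions, zero, one or two, for every mass. Below the minimum there is no solution of any sign, and above it the least energy normalized solution exists and is unique. For these nonlinearities, three problems of Mederski and Zeng are thereby settled.
\end{abstract}
\maketitle

\section{Introduction and main results}

This paper determines the number of positive solutions $(\mu,u)$ of
\begin{equation}\label{eq:P}
-{\rm div}\Big(\frac{\nabla u}{\sqrt{1-|\nabla u|^2}}\Big)+\mu u=f(u)\quad\text{in }\RN,\qquad \int_{\RN}u^2\,dx=2m^2,
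\end{equation}
for a given $m>0$. Here $N\ge3$, and the frequency $\mu>0$ is part of the unknown. We fix $p>2^*=2N/(N-2)$ and $\Lambda\ge0$, and assume:
\begin{enumerate}[label=\textnormal{(G\arabic*)},leftmargin=3em]
\item $f\in\cC^2(\R)$ is odd, and positive on $(0,\infty)$;
\item the \emph{local exponent} $\gamma(s)=1+sf'(s)/f(s)$ satisfies $\gamma(s)\ge p$ and $0\le s\gamma'(s)\le\Lambda\gamma(s)$ for $s>0$.
\end{enumerate}
Define $s_f>0$ and $P_f$ by
\[
s_ff(s_f)=1,\qquad P_f=\gamma(s_f).
\]
Our results hold when $P_f$ is large, which happens in two different situations.

The first is that of \emph{large exponents}. Examples are $|s|^{k-2}s$, $|s|^{k-2}s\,e^{s^2}$, and $|s|^{k-2}s+|s|^{l-2}s$ with $k<l\le k+\sqrt k$, all for large $k$.

The second is that of \emph{weak coupling}: $f=\kappa f_0$, where $\kappa$ is small and $f_0$ is any fixed function satisfying (G1), (G2) and $\gamma(s)\to\infty$ as $s\to\infty$. An example is $f_0(s)=|s|^{k-2}s\,e^{s^2}$ with any $k>\max\{2^*,3\}$. After a dilation of $x$, this is the problem for $f_0$ and the operator ${\rm div}\big(\nabla u/\sqrt{1-|\nabla u|^2/b^2}\big)$ with a large Born--Infeld constant $b=\kappa^{-1/2}$.

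At a prescribed frequency, ground states were constructed by Bieganowski, Ikoma and Mederski \cite{BIM}, using the regularity theory of \cite{BIMM}. Problem \eqref{eq:P} was solved in the $L^2$-subcritical case by Baldelli, Mederski and Pomponio \cite{BMP}, and beyond it by Mederski and Zeng \cite{MZ1,MZ2}. The paper \cite{MZ2} treats Sobolev-critical and supercritical growth. It finds thresholds $c_*\le\rho_0<\widetilde r_e$ for $m^2$, above which there exist, respectively, normalized action ground states, least energy normalized solutions, and minimizers of the energy. Three questions are raised in \cite[Subsection~1.4]{MZ2}:
\begin{enumerate}[label=\textnormal{(Q\arabic*)},leftmargin=3em]
\item whether there are solutions with $m^2<c_*$;
\item whether a least energy normalized solution exists for $c_*<m^2<\rho_0$;
\item whether the local maximum of the function $b_m$ below yields a second solution.
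\end{enumerate}
Behind all three lies the shape of the mass as a function of the frequency. We determine this shape completely.

\subsection{Variational setting}
We follow \cite{MZ2}. Let $X=\{u\in H^1(\RN):\nabla u\in L^{2j_0}(\RN)\}$ with an integer $j_0>N/2$, let $\mathcal D=\{u\in X:\|\nabla u\|_\infty\le1\}$, and let $F(s)=\int_0^sf$. On $\mathcal D$ put
\[
\Psi(u)=\int_{\RN}\big(1-\sqrt{1-|\nabla u|^2}\big)dx,\quad
\cE(u)=\Psi(u)-\int_{\RN}F(u)\,dx,\quad I_\mu(u)=\cE(u)+\frac\mu2\|u\|_2^2 .
\]
Critical points of $I_\mu$ are understood in the sense of Szulkin's variational inequality, as in \cite{BIM,MZ2}. A \emph{solution} of \eqref{eq:P} is a pair $(\mu,u)$ such that $\mu>0$ and $u$ is a critical point of $I_\mu$ in
\[
\cS_m=\{u\in\mathcal D:\tfrac12\|u\|_2^2=m^2\}.
\]
A \emph{least energy normalized solution} minimizes $\cE$ among all solutions of \eqref{eq:P}. Let $\cM_\mu$ be the set of $u\in\mathcal D\setminus\{0\}$ such that
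\begin{equation}\label{eq:NP}
\Psi(u)-\int_{\RN}\Big(F(u)+\frac1Nf(u)u\Big)dx+\frac{N+2}{2N}\mu\|u\|_2^2=0 .
\end{equation}
Let $a(\mu)=\inf_{\cM_\mu}I_\mu$, and let $\cC(\mu)$ be the set of minimizers, the \emph{action ground states}. Finally,
\[
b_m(\mu)=a(\mu)-\mu m^2,\qquad c_*=\inf\big\{\tfrac12\|u\|_2^2:\ u\in\cC(\mu),\ \mu>0\big\}.
\]
We write $\omega_N$ for the area of the unit sphere, and $c_\infty=\omega_N/(N(N+1)(N+2))$ for half the squared $L^2$-norm of the cone $(1-|x|)_+$.

\subsection{Main results}
There is a number $P_0=P_0(N,p,\Lambda)$ such that the following three theorems hold whenever $f$ satisfies (G1), (G2) and $P_f\ge P_0$.

\begin{theorem}[The mass curve]\label{thm:curve}
\leavevmode
\begin{enumerate}
\item For every $\mu>0$, the functional $I_\mu$ has exactly one positive critical point $u_\mu$ up to translations, and $\cC(\mu)=\{\pm u_\mu(\cdot-x_0):x_0\in\RN\}$. The function $M(\mu)=\frac12\|u_\mu\|_2^2$ is of class $\cC^2$, and $a'=M$.
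\item There is $\mu_*>0$ such that
\[
M'<0\ \text{ on }(0,\mu_*),\qquad M'>0\ \text{ on }(\mu_*,\infty),\qquad M''(\mu_*)>0 .
\]
In particular, $c_*=M(\mu_*)$. Moreover, $M(\mu)\to\infty$ as $\mu\to\infty$, and $\ell_0=\lim_{\mu\to0^+}M(\mu)$ is infinite if and only if $N\le4$.
\item As $P_f\to\infty$, uniformly in $f$,
\[
\mu_*\sim s_f^{-2}\big(N(N+1)P_f\big)^{2/3},\qquad c_*\sim c_\infty s_f^{N+2}.
\]
\end{enumerate}
\end{theorem}

Part (i) is a preliminary step, and the main assertion is (ii). For $m^2\ge c_*$ let $\mu_+\ge\mu_*$ be defined by $M(\mu_+)=m^2$. For $c_*\le m^2<\ell_0$ let $\mu_-\le\mu_*$ be defined by $M(\mu_-)=m^2$.

\begin{theorem}[Exact multiplicity]\label{thm:count}
Up to translations, the number of positive solutions of \eqref{eq:P} is
\[
0\ \text{ if }m^2<c_*,\qquad 1\ \text{ if }m^2=c_*\text{ or }m^2\ge\ell_0,\qquad 2\ \text{ if }c_*<m^2<\ell_0 .
\]
If $m^2\le\frac32c_*$, then every solution of \eqref{eq:P} has constant sign.
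\end{theorem}

\begin{theorem}[Energy of the solutions]\label{thm:energy}
\leavevmode
\begin{enumerate}
\item For every $m^2\ge c_*$, the pair $(\mu_+,u_{\mu_+})$ is a least energy normalized solution. It is the only one, up to sign and translations.
\item The function $u_\mu$ is a local minimum point of $\cE$ on its mass sphere, in the topology of $X$, if and only if $\mu>\mu_*$.
\end{enumerate}
\end{theorem}

For our nonlinearities, the answer to (Q1) is therefore negative, with no restriction on sign or symmetry, and the answer to (Q2) is positive. So is the answer to (Q3): for $c_*<m^2<\ell_0$, the only local maximum point of $b_m$ is $\mu_-$, and $\cC(\mu_-)\subset\cS_m$.

\subsection{Comments and related results}
\emph{Semilinear analogues.} The sign of $M'$ is the classical criterion for the stability of standing waves \cite{GSS}. For $-\Delta u+\mu u=u^k-u^l$, Lewin and Rota Nodari \cite{LR} conjectured that $M'$ vanishes at most once, extending a conjecture of Killip, Oh, Pocovnicu and Vi\c san \cite{KOPV} for the cubic-quintic equation in $\R^3$. See \cite{KLT} for dimension one, \cite{ZWZ} for an announced proof in the cubic-quintic case, and \cite{Luo2} for some ranges of exponents in $\R^3$. Theorem \ref{thm:curve}(ii) is the corresponding statement for the Born--Infeld operator. For this operator, uniqueness at zero frequency was proved for pure powers by Luo \cite{Luo1}.

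\emph{The mechanism.} For large $P_f$ the source $f(u)$ acts like a point charge. Wherever $M'\ge0$, the solution is close to a cone whose foot is rounded in a layer of width $\mu^{-1/2}$. (Piecewise linear limits for this operator also occur in \cite{BCZ}.) Raising $\mu$ makes the cone slightly higher, which adds mass, and the layer thinner, which removes mass. The turning point is the balance of two small effects, so convergence of the solutions alone cannot show that it is unique. We obtain asymptotic formulas for both $M'$ and $M''$ from an exact expression for the third variation of the action, in which the level sets of $u$ are displaced.

The shooting and Wronskian arguments follow Kwong \cite{Kw} and McLeod \cite{Mc}. The substitution $\phi=|u'|\zeta$ in the second variation is familiar from \cite{CC}, and the use of $u$ as an independent variable from \cite{ST}.

\subsection{Open problems}
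The number $P_0$ is not explicit, and our results say nothing about a given moderate power, such as the critical one. We expect Theorem \ref{thm:curve}(ii) to hold for all powers $k\ge2^*$ when $3\le N\le6$, but we do not prove this. Theorem \ref{thm:energy}(ii) is a variational statement; we do not study the evolution equations.

\subsection{Organization of the paper}
Section \ref{sec:prelim} collects known facts and identities for radial solutions. In Section \ref{sec:unique} we show that the source concentrates, and we deduce uniqueness and nondegeneracy. Section \ref{sec:mass} contains the formulas for $M'$ and $M''$, and Section \ref{sec:proofs} completes the proofs. The third variation is computed in Appendix \ref{app}.

\section{Preliminaries}\label{sec:prelim}

We always assume (G1) and (G2). The positive constants $C,c$ depend only on $N,p,\Lambda$, and all limits are uniform in $f$. Our assumptions imply that $f(0)=f'(0)=0$, that $f(s)/|s|$ is strictly increasing, and that $f(s)/s\to\infty$ as $|s|\to\infty$. Under these conditions the following is proved in \cite{BIM}; see also \cite[Subsection~1.1 and Proposition~2.3]{MZ2}.

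\begin{proposition}\label{prop:known}
Let $\mu>0$.
\begin{enumerate}
\item Every nontrivial critical point $u$ of $I_\mu$ is a classical solution of the equation in \eqref{eq:P}, satisfies $\|\nabla u\|_\infty<1$, and belongs to $\cM_\mu$.
\item We have $a(\mu)>0$. The set $\cC(\mu)$ is nonempty and consists of critical points of constant sign.
\item If $u\in\cM_\mu$ and $\vartheta>0$, then $I_\mu(\vartheta u(\cdot/\vartheta))\le I_\mu(u)$.
\end{enumerate}
\end{proposition}

A positive critical point tends to zero at infinity and solves a uniformly elliptic, rotation invariant equation. Since $f(s)-\mu s$ decreases near $s=0$, the moving plane method \cite{LN,SZ} shows that it is radial and decreasing about some point.

For a frequency $\lambda>0$ put $g(s)=f(s)-\lambda s$ and $G(s)=F(s)-\lambda s^2/2$. By (G2),
\begin{equation}\label{eq:g}
pF(s)\le sf(s),\qquad pG(s)<sg(s),\qquad sg'(s)\ge(\gamma(s)-1)g(s)\qquad(s>0).
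\end{equation}
A \emph{profile} is a positive, radially decreasing solution $u(r)$ at the frequency $\lambda$ which tends to zero at infinity. As usual, $|u'|/u\to\sqrt\lambda$ as $r\to\infty$.

If $u$ is a profile at the frequency $\mu$ and $\alpha=u(0)$, then $\alpha^{-1}u(\alpha\,\cdot)$ is a profile for the nonlinearity $\alpha f(\alpha\,\cdot)$ at the frequency $\lambda=\alpha^2\mu$. This scaling preserves (G1), (G2) and $P_f$. It divides $s_f$ by $\alpha$, and the mass by $\alpha^{N+2}$. We may therefore study \emph{unit profiles}, for which $u(0)=1$. For these we write $P=\gamma(1)$, so that
\begin{equation}\label{eq:gamma}
Ps^\Lambda\le\gamma(s)\le P\qquad(0<s\le1).
\end{equation}

With a profile we associate the functions
\begin{gather*}
W=\frac1{\sqrt{1-u'^2}},\qquad Z=-Wu',\qquad A=\frac1{W+1},\\
q=r^{N-1}Z,\qquad \sigma=q|u'|,\qquad \Phi=\frac{rg(u)}{Z}.
\end{gather*}
The equation reads $q'=r^{N-1}g(u)$. Equivalently, $rq'=\Phi q$, or $rZ'=(\Phi-N+1)Z$. Also $W^2=1+Z^2$ and $W'=|u'|Z'$. The function $J=r^{N-1}(W-1)=(1-A)\sigma$ satisfies
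\begin{equation}\label{eq:J}
J'=r^{N-1}|u'|g(u)-(N-1)\frac{A\sigma}r .
\end{equation}

\begin{lemma}\label{lem:basic}
Every profile has the following properties.
\begin{enumerate}
\item $H:=W-1+G(u)=(N-1)\int_r^\infty Z|u'|\rho^{-1}d\rho>0$.
\item $\Phi<N$, the function $Z/r$ is decreasing, and $\int_0^rW^{-2}d\rho\le2r/W(r)$.
\item $|u'|\le\big(\sqrt\lambda+(N-1)/r\big)u$.
\end{enumerate}
\end{lemma}
\begin{proof}
Differentiation gives (i). By \eqref{eq:g}, $g(u(r))$ decreases as long as it is positive, and it stays negative afterwards. Hence $q>r^Ng(u)/N$, that is, $\Phi<N$, and so $Z/r$ decreases. Consequently $\int_0^rW^{-2}d\rho\le(r/Z)\arctan Z\le2r/W$.

The function $k=|u'|/u$ satisfies $k'\ge k^2-\lambda-(N-1)k/r$. If (iii) failed at some point, $k$ would increase from there on, and could not tend to $\sqrt\lambda$.
\end{proof}

The linearized operator on radial functions is
\[
L\phi=-r^{1-N}(r^{N-1}W^3\phi')'-g'(u)\phi .
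\]
Differentiating the equation and the scaling, we find
\begin{equation}\label{eq:Lsym}
L|u'|=-(N-1)\frac Z{r^2},\qquad L(u-ru')=-\gamma(u)f(u)+2\lambda u .
\end{equation}
The first identity gives, for any function $\zeta$,
\begin{equation}\label{eq:Lzeta}
r^{N-1}|u'|\,L(|u'|\zeta)=-(\sigma W^2\zeta')'-(N-1)\frac{\sigma\zeta}{r^2}.
\end{equation}
The next comparison function is adapted to the Born--Infeld operator.

\begin{lemma}\label{lem:psi}
Let $\zeta(r)=\int_0^rA/W\,d\rho$, $\psi=|u'|\zeta$ and $K=rA-\zeta$. Then
\[
L\psi=-g(u)+(N-1)\frac{ZK}{r^2},\qquad K'=\frac{W-1}{W(W+1)}(N-\Phi)>0 .
\]
\end{lemma}
\begin{proof}
Since $\sigma W^2\zeta'=J$, the first formula follows from \eqref{eq:J} and \eqref{eq:Lzeta}. For the second, note that $K'=A(W-1)/W-A^2rW'$ and $rW'=(\Phi-N+1)(W^2-1)/W$.
\end{proof}

\section{Concentration and uniqueness}\label{sec:unique}

The first lemma uses supercriticality, but not the size of $P_f$. It shows that a unit profile lives on the unit length scale.

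\begin{lemma}\label{lem:scale}
For every unit profile there is $R\in[c,C]$ such that:
\begin{enumerate}
\item $|u'|\ge cr$ on $(0,R]$ and $q(R)\ge c$;
\item $W\le C$ and $q\le C$ on $[R,\infty)$; in particular, $|u'|\le Cr^{1-N}$ and $u\le Cr^{2-N}$ for all $r>0$;
\item $q\le C(1+\lambda)$ on $(0,\infty)$, and $c\le f(1)\le CP^N(1+\lambda)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $A_1=1/N+1/p<1/2$. The Poho\v zaev function $\Pi=r^NH-\frac Npuq$ vanishes at $0$ and at $\infty$, and
\[
\Pi'=N(A_1-A)\sigma+Nr^{N-1}\big(G(u)-ug(u)/p\big).
\]
By \eqref{eq:g}, $\Pi'<0$ wherever $A\ge A_1$. Hence $A<A_1$ somewhere, and there is a largest $R$ with $A(R)=A_1$. The number $Z(R)>0$ depends only on $N$ and $p$, and $\Phi(R)\le N-1$ because $Z'(R)\le0$.

On $[R,\infty)$ we have $A\ge A_1$ and $\Pi>0$. With $\theta=r|u'|/u$, this and \eqref{eq:g} give $p(1-A_1)\theta>N-\Phi$. Since $p(1-A_1)=p-1-p/N$, we get $(p-1)\theta\ge(1+1/N)(N-\Phi)$. At the points of $[R,\infty)$ where $\Phi>0$, it follows from \eqref{eq:g} that
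\[
r\Phi'=\Phi(N-\Phi)-\frac{\theta rug'(u)}Z\le\Phi\big(N-\Phi-(p-1)\theta\big)\le-\frac1N\Phi(N-\Phi).
\]
Thus $\int_R^\infty\Phi_+\,dr/r\le C$, and $q\le Cq(R)\le CR^{N-1}$ on $[R,\infty)$.

Now $1=\int_0^\infty|u'|\,dr\le R+\int_R^\infty Z\,dr\le CR$. On the other hand, since $Z/r$ decreases, $|u'|\ge cr/R$ on $(0,R]$, and so $1\ge cR$. This proves (i) and (ii).

The bound on $q$ follows from (ii) and $q'\ge-\lambda r^{N-1}$. Next, $c\le q(R)\le f(1)R^N$. Finally, for $r\le1/P$ we have $u\ge1-1/P$, and hence $f(u)\ge f(1)u^{P-1}\ge f(1)/e$. Therefore $q(1/P)\ge(f(1)/e-\lambda)P^{-N}/N$, which gives the last bound.
\end{proof}

If $s_f>1$, then
\[
C\ge\log\frac1{f(1)}=\int_1^{s_f}\gamma(s)\frac{ds}s\ge P_f\int_{1/s_f}^1x^{\Lambda-1}dx .
\]
Hence, as $P_f\to\infty$, every unit profile satisfies
\begin{equation}\label{eq:sf}
s_f\le1+o(1),\qquad P\ge(1-o(1))P_f .
\end{equation}
From now on $P_f$, and therefore $P$, is large. We set $\delta=P^{-2/5}$, and note that $P\delta^N\to0$.

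\begin{lemma}\label{lem:conc}
There is $\eta\le\exp(-cP^{1/5})$ such that every unit profile satisfies:
\begin{enumerate}
\item $f(u)\le\eta(1+\lambda)u$ on $[\delta,\infty)$;
\item $q\ge c$ on $[\delta,R]$;
\item $Z\ge c(1+\lambda)\delta^{-N}r$ on $(0,2\delta]$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $1/2\le u(\delta)\le1-c\delta^2$. For $r\ge\delta$, \eqref{eq:gamma} then gives $f(u)/u\le f(1)\exp(-cP\delta^2)$, and (i) follows from Lemma \ref{lem:scale}(iii).

If $\lambda\le1$, then $q'\le2\eta r^{N-1}$ on $[\delta,R]$. If $\lambda\ge1$, then $g(u)\le-\lambda u/2$ on $[\delta,\infty)$. In both cases (ii) follows from $q(R)\ge c$. In the second case we also have
\[
q(2\delta)\ge\frac\lambda2\int_{2\delta}^1(1-r)r^{N-1}dr\ge c\lambda .
\]
So always $q(2\delta)\ge c(1+\lambda)$, and (iii) holds because $Z/r$ decreases.
\end{proof}

\begin{proposition}\label{prop:index}
For any profile, the solution $w$ of $Lw=0$, $w(0)=1$, $w'(0)=0$, has exactly one zero, and $w,w'<0$ for large $r$. Hence, on radial functions, $L$ is invertible and has exactly one negative eigenvalue.
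\end{proposition}
\begin{proof}
We may take a unit profile.

\emph{Step 1: $w>0$ on $[0,2\delta]$.} On this interval $|g'(u)|\le CP(g(u)+2\lambda)$ and $\lambda r\le CZ$. As long as $|w|\le2$, we therefore have
\[
r^{N-1}W^3|w'|\le CP(q+\lambda r^N)\le CPq .
\]
By Lemmas \ref{lem:basic}(ii) and \ref{lem:conc}(iii), $|w-1|\le CP\int_0^{2\delta}W^{-2}dr\le CP\delta^N$, which is small.

\emph{Step 2: $L\psi>0$ on $[2\delta,\infty)$.} By Lemma \ref{lem:psi}, we need only consider points $r\ge2\delta$ with $g(u(r))>0$. Then $\lambda\le1$ by Lemma \ref{lem:conc}(i), and $q$ increases on $(0,r]$. Thus $c\le q\le C$ on $[\delta,r]$. On $[\delta,2\delta]$ this gives $c\le Z\le C\delta^{1-N}$ and $\Phi\le1$, so that $K'\ge c\delta^{N-1}$ there. Hence
\[
Z(r)K(r)/r^2\ge c\,\delta^Nr^{-N-1}.
\]
On the other hand, $(N-2)(p-1)>N+2$, so
\[
g(u(r))\le C\eta\,u(r)^{p-1}\le C\eta\,r^{-N-1}.
\]
Since $\eta\ll\delta^N$, the claim follows.

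\emph{Step 3.} The Wronskian $\mathcal W[\phi]=r^{N-1}W^3(\phi w'-\phi'w)$ has derivative $r^{N-1}wL\phi$. Since $g'(u)\to-\lambda$, either $w$ and $w'$ decay exponentially, or $ww'>0$ for large $r$. In the first case $\mathcal W[\phi]\to0$ for $\phi=|u'|$ and for $\phi=\psi$.

Suppose that $w>0$ everywhere. Then $\mathcal W[|u'|]$ is negative and decreasing by \eqref{eq:Lsym}. So $w/|u'|$ decreases and $w$ decays, which is a contradiction.

Thus $w$ has a first zero $\rho$, and $\rho>2\delta$ by Step 1. We have $\mathcal W[\psi](\rho)<0$. By Step 2, $\mathcal W[\psi]$ decreases after $\rho$ as long as $w<0$. This excludes a second zero, where it would be positive, and it excludes the decay of $w$. The last assertion is Sturm's oscillation theorem, the essential spectrum of $L$ being $[\lambda,\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:curve}\textnormal{(i)}]
Fix the frequency. Let $U_\alpha$ be the radial solution with $U_\alpha(0)=\alpha>0$, and define $Z_\alpha$ and the nonincreasing energy $H_\alpha$ as before. Let $\mathcal N$ be the set of $\alpha$ for which $U_\alpha$ has a zero. Let $\mathcal P$ be the set of $\alpha$ for which $H_\alpha$ becomes negative before any zero. Both sets are open, and they are disjoint because $H_\alpha>0$ at a zero.

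As long as $U_\alpha>0$ and $H_\alpha\ge0$, the function $U_\alpha$ decreases. Indeed, at a critical point $G(U_\alpha)\ge0$, so $g(U_\alpha)>0$ by \eqref{eq:g}, and $U_\alpha''<0$. If $\alpha\notin\mathcal N\cup\mathcal P$, then $U_\alpha$ thus decreases to a limit $s$ with $g(s)=0\le G(s)$, that is, to $0$. So the complement of $\mathcal N\cup\mathcal P$ is the set of initial values of profiles.

Let $\alpha_0$ be such a value. By Proposition \ref{prop:index}, we can fix a large $\bar r$ such that $w(\bar r),w'(\bar r)<0$ and $g$ decreases on $[0,2U_{\alpha_0}(\bar r)]$. For $\alpha$ near $\alpha_0$, both $d=U_\alpha-U_{\alpha_0}$ and $d'$ have the sign of $\alpha_0-\alpha$ at $\bar r$. Moreover,
\[
\big(r^{N-1}(Z_{\alpha_0}-Z_\alpha)\big)'=r^{N-1}\big(g(U_{\alpha_0})-g(U_\alpha)\big).
\]
Hence $|d|$ increases after $\bar r$ for as long as $U_\alpha$ is positive and decreasing. It follows that $\alpha\in\mathcal N$ if $\alpha>\alpha_0$, and $\alpha\in\mathcal P$ if $\alpha<\alpha_0$.

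The initial values of profiles therefore form a closed set of isolated points. Between two consecutive ones there would be an interval covered by $\mathcal N$ and $\mathcal P$ and meeting both, which is impossible. So there is at most one profile. Proposition \ref{prop:known}(ii) gives its existence and the description of $\cC(\mu)$.

By Proposition \ref{prop:index} and the implicit function theorem, $u_\mu$ lies on a local $\cC^2$ branch of solutions in the radial part of $W^{2,2}\cap W^{2,2N}$. The negative parts of these solutions are uniformly small, and testing the equation with them shows that they vanish. So $\mu\mapsto u_\mu$ is of class $\cC^2$. Finally, $a(\mu)=I_\mu(u_\mu)$ gives $a'=M$.
\end{proof}

\section{The derivatives of the mass}\label{sec:mass}

Fix a frequency, and rescale so that the corresponding solution $u=u_\lambda$ is a unit profile. The signs of $M'$ and $M''$ are not affected. For the rescaled nonlinearity we write $\hat a=a/\omega_N$ and $\hat M=M/\omega_N$. Put $v=\partial_\lambda u_\lambda$, and let $\langle\cdot,\cdot\rangle$ be the scalar product of $L^2(r^{N-1}dr)$. Then
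\[
Lv=-u,\qquad \hat M'(\lambda)=\langle u,v\rangle .
\]

\begin{lemma}\label{lem:unstable}
If $\hat M'(\lambda)\ge0$, then $(1+\lambda)^3\ge cP^{2/5}$.
\end{lemma}
\begin{proof}
Let $\chi$ be continuous, equal to $0$ on $[0,R/2]$, affine on $[R/2,R]$, and equal to $1$ on $[R,\infty)$. Choose $k$ so that $\phi=|u'|(1-k\chi)$ is orthogonal to $u$. By Lemma \ref{lem:scale}(i), $\int_{R/2}^R\chi u|u'|r^{N-1}dr\ge c$, and so $0<k\le C$.

On $[R/2,R]$ we have $W,\sigma\le C(1+\lambda)$, and on $[\delta,R/2]$ we have $\sigma\ge c$. Hence \eqref{eq:Lzeta} gives
\[
\langle L\phi,\phi\rangle=\int_0^\infty\Big(k^2W^2\chi'^2-(N-1)\frac{(1-k\chi)^2}{r^2}\Big)\sigma\,dr\le C(1+\lambda)^3-\frac c\delta .
\]
Now $\langle Lv,\phi\rangle=0$ and $\langle Lv,v\rangle=-\hat M'\le0$. If $\langle L\phi,\phi\rangle$ were negative, the quadratic form of $L$ would be nonpositive on the plane spanned by $v$ and $\phi$. This contradicts Proposition \ref{prop:index}.
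\end{proof}

So zeros of $M'$ occur only for large $\lambda$. In the rest of this section, $o(1)$ refers to $\min\{P_f,\lambda\}\to\infty$, with no relation between the two parameters. By Lemma \ref{lem:conc}(i),
\begin{equation}\label{eq:outer}
g(u)=-(1+o(1))\lambda u,\qquad G(u)=-(1+o(1))\frac{\lambda u^2}2\qquad\text{on }[\delta,\infty).
\end{equation}
Let $\kappa_N=1/(N(N+1))$, and define $r_1\ge1/2$ by $u(r_1)=1/2$.

\begin{lemma}\label{lem:shape}
There is $r_0=c/P$ such that the following hold.
\begin{enumerate}
\item We have $r_1\le C$. Moreover, $\Phi\ge N-\frac12$ on $(0,r_0]$, $Z\ge c\lambda$ on $[r_0,r_1]$, and $Z\ge c\lambda r$ on $(0,r_1]$.
\item For $r\ge r_1$,
\[
\int_r^\infty u|u'|\rho^{N-1}d\rho\le\frac{C\sigma(r)}\lambda,\qquad \int_r^\infty\frac\sigma W\,d\rho\le\frac{C\sigma(r)}{\sqrt\lambda}.
\]
\item $\hat M=\kappa_N/(N+2)+o(1)$, $\hat a=(1+o(1))\lambda\hat M$, and
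\[
\int_0^\delta f(u)r^{N-1}dr=(\kappa_N+o(1))\lambda,\qquad \int_\delta^\infty f(u)r^{N-1}dr\le C\eta\lambda .
\]
\item $\int_0^{r_1}\sigma W^{-2}dr\le C/\lambda$. The integrals $E_k=\sqrt\lambda\int_{r_1}^\infty(1-A)^k\sigma W^{-2}dr$ satisfy $E_0\le C$, $E_2\to1$ and $E_3\to5/6$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Since $H>0$, \eqref{eq:outer} gives $W(r_1)\ge c\lambda$. Thus $r_1<R$, and $Z\ge c\lambda r$ on $(0,r_1]$. Since $G(1)>0$, we have $\lambda<2f(1)/p$, and so $g(1)\ge cf(1)$. Also $0\le g(1)-g(u)\le Pf(1)r$ and $Z\le rg(1)/N$. Hence $\Phi\ge Ng(u)/g(1)\ge N-\frac12$ for $r\le r_0=c/P$, if $c$ is small enough. The bound $Z\ge c\lambda$ follows on $[r_0,\delta]$ from Lemma \ref{lem:conc}(iii), and on $[\delta,r_1]$ from the fact that $q$ decreases there.

(ii) For $r\ge r_1$, \eqref{eq:J}, \eqref{eq:outer} and Lemma \ref{lem:basic}(iii) give
\[
-J'\ge\frac\lambda2r^{N-1}u|u'|\ge c\sqrt\lambda\,r^{N-1}u'^2=c\sqrt\lambda\,\frac\sigma W .
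\]
Integrate, and use $J\le\sigma$.

(iii), (iv) The first bound in (iv) follows from $Z\ge c\lambda r$. On $[r_1,\infty)$ we use $y=\sqrt\lambda\,u$ as the variable. There $Z$ decreases, so $0<H\le CZu$ by Lemma \ref{lem:basic}(i). Therefore
\[
W\ge1+y^2/4,\qquad\text{and}\qquad W\to1+y^2/2\ \text{ for each fixed }y>0 .
\]
Since $1-|u'|\le W^{-2}$,
\[
0\le r-(1-u(r))\le\int_0^rW^{-2}d\rho\le\frac C\lambda+\frac C{\sqrt\lambda}\int_y^\infty\frac{dt}{t(1+t^2)} .
\]
Thus $r\to1$ for each fixed $y$, and $u\to(1-r)_+$ uniformly.

By \eqref{eq:outer}, $\int_R^\infty ur^{N-1}dr\le2q(R)/\lambda\to0$. This gives the limit of $\hat M$, and $\int_0^\infty ur^{N-1}dr\to\kappa_N$. The formulas for $f(u)$ now follow from $\int_0^\infty g(u)r^{N-1}dr=0$ and Lemma \ref{lem:conc}(i). By \eqref{eq:NP}, $N\hat a=\langle f(u),u\rangle-2\lambda\hat M$, which gives the formula for $\hat a$.

Finally, $E_k=\int_0^{\sqrt\lambda/2}(1-A)^kqW^{-2}dy$. We have $q\le CW$, as one sees separately for $r\le R$ and $r\ge R$. So the integrand is at most $C/(1+y^2)$, and dominated convergence gives
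\[
E_2\to\int_0^\infty\frac{2y\,dy}{(4+y^2)^{3/2}}=1,\qquad E_3\to\int_0^\infty\frac{2y(2+y^2)\,dy}{(4+y^2)^{5/2}}=\frac56 .\qedhere
\]
\end{proof}

We now subtract from $v$ the scaling which keeps the height of $u$ fixed. Put
\[
\beta=v(0),\qquad z=v-\beta(u-ru'),\qquad \eps=\beta P,\qquad \eps_1=1-(P-2)\beta\lambda .
\]
Then $z(0)=0$, and by \eqref{eq:Lsym},
\begin{equation}\label{eq:h}
\begin{aligned}
Lz=h&:=\beta\gamma(u)f(u)-(1+2\beta\lambda)u\\
&\phantom{:}=\eps g(u)-\eps_1u-\eps\Big(1-\frac{\gamma(u)}P\Big)f(u).
\end{aligned}
\end{equation}
Define $Y$ and $\Omega$ by
\[
z=-r|u'|Y,\qquad \Omega=W^2(rY)' .
\]
Thus $-Y$ and $\Omega$ are the relative variations of $r$ and of $Z$ on a fixed level set. By \eqref{eq:Lzeta} and \eqref{eq:J},
\begin{align}
(\sigma\Omega)'&=r^{N-1}|u'|h-(N-1)\frac{\sigma Y}r,\label{eq:Omega}\\
(\sigma\Omega-\eps J)'&=r^{N-1}|u'|\big(h-\eps g(u)\big)+(N-1)\frac{\sigma(\eps A-Y)}r .\label{eq:OmegaJ}
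\end{align}

Both $Y$ and $\Omega$ are bounded. Near $r=0$ this holds because $z(0)=z'(0)=0$. At infinity, $|h|\le{\rm const}\cdot u$ and $L(r|u'|)\sim2\lambda u$, so the maximum principle bounds $Y$. Then \eqref{eq:Omega} bounds $\Omega$, because $\sigma\Omega\to0$ and $\sigma'/\sigma\to-2\sqrt\lambda$. The next lemma makes these bounds uniform.

\begin{lemma}\label{lem:linear}
We have $\eps\lambda\to1$, and
\[
|\Omega|\le\frac C\lambda,\qquad |Y|\le\frac C{\lambda W}\quad\text{on }(0,\infty),\qquad \lambda\Omega=1-A+o(1)\quad\text{on }[r_1,\infty).
\]
Moreover, $\int_0^\infty\sigma|Y|W^{-1}dr\le C\lambda^{-2}$.
\end{lemma}
\begin{proof}
Let $\tau=|\eps|+|\eps_1|/\lambda$ and $\Omega^*(r)=\sup_{(0,r]}|\Omega|$. By Lemma \ref{lem:basic}(ii),
\begin{equation}\label{eq:Y}
|Y(r)|\le\frac{\Omega^*(r)}r\int_0^rW^{-2}d\rho\le\Omega^*(r)\min\Big\{1,\frac2{W(r)}\Big\}.
\end{equation}

\emph{Step 1: $r\le r_1$.} We have $|h|\le\tau(g(u)+2\lambda u)$ and $\lambda r^N\le Cq$. Also $|u'(\rho)|\le C|u'(r)|$ for $\rho\le r$, because $Z$ increases on $(0,r_0]$ and is large on $[r_0,r_1]$. Integrating \eqref{eq:Omega} from $0$, we get
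\[
|\Omega(r)|\le C\tau+\frac{N-1}{\sigma(r)}\int_0^r\frac{\sigma|Y|}\rho\,d\rho .
\]
On $(0,r_0]$ we have $r\sigma'/\sigma\ge\Phi\ge N-\frac12$, so the last term is at most $\frac{N-1}{N-1/2}\Omega^*(r)$. On $[r_0,r_1]$ it is at most $C\Omega^*(r)/\lambda$, by \eqref{eq:Y} and the bounds $\sigma/W\le\rho^{N-1}$ and $\sigma(r)\ge c\lambda r^{N-1}$. Hence $\Omega^*(r_1)\le C\tau$.

\emph{Step 2: $r\ge r_1$.} Here $|h-\eps g(u)|\le(|\eps_1|+2\eta|\eps|\lambda)u$. Integrate \eqref{eq:OmegaJ} from infinity, and use \eqref{eq:Y} and Lemma \ref{lem:shape}(ii). This gives
\begin{equation}\label{eq:step2}
|\Omega-\eps(1-A)|\le\frac{C|\eps_1|}\lambda+C\eta|\eps|+\frac{C(|\eps|+\Omega^*(\infty))}{\sqrt\lambda}.
\end{equation}
Together with Step 1, we obtain $\Omega^*(\infty)\le C\tau$.

\emph{Step 3: matching.} Integrate \eqref{eq:OmegaJ} over $(0,\infty)$; the left-hand side gives zero. We have $\int_0^\infty u|u'|r^{N-1}dr\ge c$. By Lemma \ref{lem:scale}(ii),
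\begin{equation}\label{eq:sW}
\int_0^\infty\Big(1+\frac1r\Big)\frac\sigma W\,dr=\int_0^\infty(r^{N-1}+r^{N-2})u'^2\,dr\le C .
\end{equation}
By \eqref{eq:gamma} and Lemma \ref{lem:shape}(iii), $\int_0^\infty(1-\gamma(u)/P)f(u)r^{N-1}dr=o(\lambda)$. Hence $|\eps_1|\le C\tau+o(|\eps|\lambda)$, that is, $\eps_1=o(|\eps|\lambda)$. Since $\eps_1+(1-2/P)\eps\lambda=1$, it follows that $\eps\lambda\to1$ and $\eps_1\to0$. The pointwise assertions now follow from \eqref{eq:Y} and \eqref{eq:step2}.

\emph{Step 4: the integral.} Its part over $(0,r_1)$ is at most $C\lambda^{-2}$ by Lemma \ref{lem:shape}(iv). For $r\ge r_1$, \eqref{eq:Y} gives
\[
|Y|\le\frac C{\lambda^2}+\frac C\lambda\int_{r_1}^rW^{-2}d\rho .
\]
By \eqref{eq:sW}, Fubini's theorem and Lemma \ref{lem:shape}(ii), the remaining part is at most $C\lambda^{-2}+C\lambda^{-3/2}\int_{r_1}^\infty\sigma W^{-2}dr\le C\lambda^{-2}$.
\end{proof}

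\begin{proposition}\label{prop:expansion}
As $\min\{P_f,\lambda\}\to\infty$,
\begin{align}
\hat M'(\lambda)&=\frac{\kappa_N+o(1)}{P\lambda}-\frac{1+o(1)}{\lambda^{5/2}},\label{eq:M1}\\
\hat M''(\lambda)&=-\frac{\kappa_N+o(1)}{P\lambda^2}+\frac{5/2+o(1)}{\lambda^{7/2}}.\label{eq:M2}
\end{align}
\end{proposition}
\begin{proof}
We apply Lemma \ref{lem:third} from the appendix to $S(t)=e^{-N\beta t}\hat a(\lambda+t)$. By Lemma \ref{lem:linear}, $\beta=(1+o(1))/(P\lambda)$. Since $\hat a=O(\lambda)$ and $\hat M=O(1)$,
\[
S''(0)=\hat M'-2N\beta\hat M+o(\beta),\qquad S'''(0)=\hat M''-3N\beta\hat M'+o(\beta/\lambda).
\]

Consider the first integrals in \eqref{eq:S2} and \eqref{eq:S3}. By Lemma \ref{lem:linear},
\[
Y^2\le\frac{C|Y|}{\lambda W},\qquad \frac{\Omega^2|Y|}{W^2}+|\Omega|Y^2+|Y|^3\le\frac{C|Y|}{\lambda^2W}.
\]
So the terms containing $Y$ contribute $O(\lambda^{-3})$ and $O(\lambda^{-4})$, respectively. By Lemmas \ref{lem:shape}(iv) and \ref{lem:linear}, the other terms are
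\[
\int_0^\infty\frac{\Omega^2\sigma}{W^2}\,dr=\frac{1+o(1)}{\lambda^{5/2}},\qquad 3\int_0^\infty\frac{\Omega^3\sigma}{W^2}\,dr=\frac{5/2+o(1)}{\lambda^{7/2}} .
\]

The functions in the remaining integrals are, with $\gamma_2=\gamma^2+s\gamma'$,
\begin{align*}
G_2(s)&=\beta^2\gamma sf-(2\beta+2\beta^2\lambda)s^2,\\
G_2'(s)&=\beta^2\gamma_2f-(4\beta+4\beta^2\lambda)s,\\
G_3(s)&=\beta^3\gamma_2sf-(6\beta^2+4\beta^3\lambda)s^2 .
\end{align*}
On $(0,\delta]$ we have $u=1+o(1)$, $\gamma(u)=(1+o(1))P$ and $\gamma_2(u)=(1+o(1))P^2$. Everywhere, $\gamma_2(u)\le CP^2$. Lemma \ref{lem:shape}(iii) therefore gives
\[
\langle G_2(u),1\rangle=\beta(\kappa_N-4\hat M+o(1)),\qquad \langle G_3(u),1\rangle=\frac\beta\lambda(\kappa_N+o(1)).
\]
Next, $|z|\le Cr|u'|/(\lambda W)$. This is at most $C\delta^N/\lambda^2$ on $(0,\delta]$, by Lemma \ref{lem:conc}(iii), and at most $C/\lambda$ everywhere. Hence
\[
\langle f(u),|z|\rangle\le C(\delta^N+\eta)=o(1/P).
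\]
Since $\langle u,z\rangle=\hat M'-(N+2)\beta\hat M$, we obtain $\langle G_2'(u),z\rangle=O(\beta)\hat M'+o(\beta/\lambda)$.

Now \eqref{eq:S2} reads
\[
\hat M'=-\frac{1+o(1)}{\lambda^{5/2}}+\beta\big(2(N+2)\hat M-\kappa_N+o(1)\big).
\]
This is \eqref{eq:M1}, because $(N+2)\hat M\to\kappa_N$. Likewise, \eqref{eq:S3} reads
\[
\hat M''=\frac{5/2+o(1)}{\lambda^{7/2}}-\frac\beta\lambda(\kappa_N+o(1))+O(\beta)\hat M' .
\]
By \eqref{eq:M1} and $\beta=o(1/\lambda)$, the last term is absorbed in the other two.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:curve}\textnormal{(ii), (iii)}]
Let $M'(\mu)=0$, and rescale to a unit profile. By Lemma \ref{lem:unstable} and \eqref{eq:sf}, $\lambda\to\infty$ as $P_f\to\infty$. Proposition \ref{prop:expansion} then gives
\begin{equation}\label{eq:turn}
\lambda^{3/2}=(1+o(1))N(N+1)P,\qquad \hat M''(\lambda)=\frac{3/2+o(1)}{\lambda^{7/2}}>0 .
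\end{equation}
Thus, for $P_f\ge P_0$, every critical point of $M$ is a nondegenerate minimum. So there is at most one.

To study the ends of the curve, scale instead so that $s_f=1$, and let $\alpha=u_\mu(0)$. Since $g(\alpha)>0$, we have $\alpha\to\infty$ as $\mu\to\infty$. Since $u_\mu$ is $1$-Lipschitz, $M(\mu)\ge c_\infty\alpha^{N+2}\to\infty$.

Let $\mu\le1$. By \eqref{eq:sf}, $\alpha\ge1/2$. If $\alpha\ge1$, then Lemma \ref{lem:scale}(iii) gives
\[
\alpha^{P_f}\le\alpha f(\alpha)\le C(P_f\alpha^\Lambda)^N(1+\alpha^2).
\]
So $\alpha$ is bounded, and $\lambda=\alpha^2\mu\to0$ as $\mu\to0$. By Lemma \ref{lem:unstable}, $M'<0$ for small $\mu$. Hence $M$ has exactly one critical point $\mu_*$, and $M'$ has the stated signs.

If $N\ge5$, the bound $u\le Cr^{2-N}$ for the unit profiles shows that $\ell_0<\infty$. In every dimension, $q'\ge-\lambda r^{N-1}$ gives $q\ge c$ on $[R,c\lambda^{-1/N}]$. Thus $u\ge cr^{2-N}$ on an interval $[R,R_\lambda]$ with $R_\lambda\to\infty$ as $\lambda\to0$. So $\ell_0=\infty$ if $N\le4$.

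For (iii), return to the unit profile at $\mu_*$. By \eqref{eq:turn} and Lemma \ref{lem:scale}(iii), $f(1)\le CP^{N+1}$. If $s_f<1$, then
\[
C\log P\ge\log f(1)=\int_{s_f}^1\gamma(s)\frac{ds}s\ge P\int_{s_f}^1x^{\Lambda-1}dx .
\]
Together with \eqref{eq:sf}, this shows that $s_f\to1$ and $P/P_f\to1$. Undoing the scaling in \eqref{eq:turn} and in Lemma \ref{lem:shape}(iii), we obtain (iii), and also
\begin{equation}\label{eq:astar}
a(\mu_*)=(1+o(1))\mu_*c_* .\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
The count follows from Theorem \ref{thm:curve}. For the last assertion, scale so that $s_f=1$; then $c_*\to c_\infty$ as $P_f\to\infty$. Suppose that $m^2\le\frac32c_*$ and that a solution $u$ changes sign.

Let $\phi$ be the positive or the negative part of $u$, and let $s=\max\phi$. The function $f(t)t^{-1-4/N}$ is increasing. Testing the equation with $\phi$ and using the Gagliardo--Nirenberg inequality, we get
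\[
\|\nabla\phi\|_2^2\le\int_{\RN}f(\phi)\phi\,dx\le Cf(s)s^{-1-4/N}\|\phi\|_2^{4/N}\|\nabla\phi\|_2^2 .
\]
Hence $f(s)s^{-1-4/N}\ge c$. For each fixed $t<1$ we have $f(t)\to0$ as $P_f\to\infty$, so $s\ge1-o(1)$. Since $\phi$ is $1$-Lipschitz, $\frac12\|\phi\|_2^2\ge c_\infty s^{N+2}$. Adding the two parts gives $m^2\ge(2-o(1))c_*$, a contradiction for large $P_f$.

A nontrivial solution which does not change sign has no zeros, by the strong maximum principle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:energy}]
Recall that $b_m'=M-m^2$.

(i) If $c_*\le m^2\le\frac32c_*$, then by Theorem \ref{thm:count} the only solutions, up to sign and translations, are $u_{\mu_+}$ and possibly $u_{\mu_-}$. Their energies are $b_m(\mu_\pm)$. If $\mu_-<\mu_+$, then $b_m'<0$ between these points, so $b_m(\mu_+)<b_m(\mu_-)$.

If $m^2>\frac32c_*$, then $b_m(\mu_*)<0$ by \eqref{eq:astar}, whereas $\lim_{\mu\to0^+}b_m(\mu)\ge0$. So $\mu_+$ is the unique global minimum point of $b_m$. By Proposition \ref{prop:known}(i), every solution $(\mu,u)$ satisfies $\cE(u)\ge b_m(\mu)\ge b_m(\mu_+)$. Equality holds throughout only if $\mu=\mu_+$ and $u\in\cC(\mu_+)$.

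(ii) We localize the argument of \cite[Proposition~4.3]{MZ2}. Let $m^2=M(\mu)$. For $\phi\in\cS_m$ near $u_\mu$, equation \eqref{eq:NP} determines a frequency $\nu$ near $\mu$ such that $\phi\in\cM_\nu$. Then $\cE(\phi)\ge b_m(\nu)$. If $\mu>\mu_*$, then $\mu$ is a local minimum point of $b_m$, and so $\cE(\phi)\ge b_m(\mu)=\cE(u_\mu)$.

If $\mu\le\mu_*$, then $b_m(\nu)<b_m(\mu)$ for $\nu<\mu$. Choose $\vartheta$ so that $\phi_\nu=\vartheta u_\nu(\cdot/\vartheta)\in\cS_m$. Then $\phi_\nu\to u_\mu$ in $X$ as $\nu\to\mu$, and Proposition \ref{prop:known}(iii) gives $\cE(\phi_\nu)\le b_m(\nu)<\cE(u_\mu)$.
\end{proof}

\appendix
\section{The third variation of the action}\label{app}

We use the notation of Section \ref{sec:mass}. The following identities are exact, and do not require $\lambda$ to be large.

\begin{lemma}\label{lem:third}
Let $S(t)=e^{-N\beta t}\hat a(\lambda+t)$, and let $G_k(s)$ be the $k$-th derivative at $t=0$ of
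\[
\widetilde G(t,s)=F(e^{\beta t}s)-\tfrac12(\lambda+t)e^{2\beta t}s^2 .
\]
Then
\begin{align}
S''(0)={}&-\int_0^\infty\Big(\frac{\Omega^2}{W^2}-(N-1)Y^2\Big)\sigma\,dr-\langle G_2(u),1\rangle,\label{eq:S2}\\
S'''(0)={}&\int_0^\infty\Big(\frac{3\Omega^3}{W^2}+3(N-1)\Big(\frac{\Omega^2Y}{W^2}-\Omega Y^2\Big)-(N^2-1)Y^3\Big)\sigma\,dr\notag\\
&-3\langle G_2'(u),z\rangle-\langle G_3(u),1\rangle.\label{eq:S3}
\end{align}
\end{lemma}
\begin{proof}
Put $\rho=r(1-tY(r))$. Since $\rho'=1-t\Omega/W^2$, the map $r\mapsto\rho$ is a diffeomorphism for small $t$. Define a radial function $V_t$ by
\[
V_t(e^{\beta t}\rho)=e^{\beta t}u(r).
\]
Its derivative at $t=0$ is $z+\beta(u-ru')=v$. By \eqref{eq:Omega}, the functions $r\Omega'$ and $r^2\Omega''$ are bounded near $0$ and grow at most polynomially, while $u$ and its first three derivatives decay exponentially. Therefore
\[
V_t=u+tv+O(t^2)=u_{\lambda+t}+O(t^2)\qquad\text{in }H^1\cap W^{1,\infty}.
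\]
Since $u_{\lambda+t}$ is a critical point, $I_{\lambda+t}(V_t)=a(\lambda+t)+O(t^4)$. Changing variables, we obtain
\[
S(t)=\int_0^\infty\rho^{N-1}\big(\rho'-\sqrt{\rho'^2-u'^2}\big)dr-\int_0^\infty\widetilde G(t,u)\rho^{N-1}\rho'\,dr+O(t^4).
\]
Note that $G_1'(u)=h$. After an integration by parts, the second integral equals
\[
\frac1N\int_0^\infty(g(u)+th)|u'|\rho^Ndr+\frac{t^2}2\langle G_2(u),1\rangle+\frac{t^3}6\big(3\langle G_2'(u),z\rangle+\langle G_3(u),1\rangle\big)+o(t^3).
\]
At $x=1$, the function $r^{N-1}(x-\sqrt{x^2-u'^2})$ and its first three derivatives in $x$ equal $A\sigma$, $-(1-A)\sigma$, $W^2\sigma$ and $-3W^4\sigma$.

Write $n=N-1$, $\mathfrak g_k=\int_0^\infty g(u)|u'|r^NY^kdr$ and $\mathfrak h_k=\int_0^\infty h|u'|r^NY^kdr$. Apart from the terms with $G_2$ and $G_3$, the derivative $S''(0)$ is then
\[
\int_0^\infty\Big(\frac{\Omega^2}{W^2}-2n(1-A)\frac{Y\Omega}{W^2}+n(n-1)AY^2\Big)\sigma\,dr-n\mathfrak g_2+2\mathfrak h_1,
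\]
and $S'''(0)$ is
\begin{multline*}
\int_0^\infty\Big(\frac{3\Omega^3}{W^2}-3n\frac{\Omega^2Y}{W^2}+3n(n-1)(1-A)\frac{Y^2\Omega}{W^2}-n(n-1)(n-2)AY^3\Big)\sigma\,dr\\
+n(n-1)\mathfrak g_3-3n\mathfrak h_2 .
\end{multline*}
Multiply \eqref{eq:J} and \eqref{eq:Omega} by $rY^k$, and integrate by parts using $(rY^k)'=kY^{k-1}\Omega/W^2-(k-1)Y^k$. This gives
\begin{align*}
\mathfrak g_k&=\int_0^\infty\Big(\big((k-1)(1-A)+nA\big)Y^k-k(1-A)\frac{Y^{k-1}\Omega}{W^2}\Big)\sigma\,dr,\\
\mathfrak h_k&=\int_0^\infty\Big((k-1)\Omega Y^k-k\frac{Y^{k-1}\Omega^2}{W^2}+nY^{k+1}\Big)\sigma\,dr .
\end{align*}
On substitution all terms containing $A$ cancel, and \eqref{eq:S2} and \eqref{eq:S3} follow.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BMP} L. Baldelli, J. Mederski, A. Pomponio, \emph{Normalized solutions to Born--Infeld and quasilinear problems}, preprint.
\bibitem{BIM} B. Bieganowski, N. Ikoma, J. Mederski, \emph{Ground state solutions to the nonlinear Born--Infeld problem}, arXiv:2512.19566.
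\bibitem{BCZ} A. Boscaggin, F. Colasuonno, R. Ziegele, \emph{Collapse and saturation for radial nodal solutions of a Lorentz--Minkowski mean curvature equation}, arXiv:2610.10166.
\bibitem{BIMM} J. Byeon, N. Ikoma, A. Malchiodi, L. Mari, \emph{Compactness via monotonicity in nonsmooth critical point theory, with application to Born--Infeld type equations}, J. Funct. Anal.
\bibitem{CC} X. Cabr\'e, A. Capella, \emph{Regularity of radial minimizers and extremal solutions of semilinear elliptic equations}, J. Funct. Anal. 238 (2006), 709--733.
\bibitem{GSS} M. Grillakis, J. Shatah, W. Strauss, \emph{Stability theory of solitary waves in the presence of symmetry, I}, J. Funct. Anal. 74 (1987), 160--197.
\bibitem{KLT} P. Kfoury, S. Le Coz, T.-P. Tsai, \emph{Analysis of stability and instability for standing waves of the double power one dimensional nonlinear Schr\"odinger equation}, C. R. Math. 360 (2022), 867--892.
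\bibitem{KOPV} R. Killip, T. Oh, O. Pocovnicu, M. Vi\c san, \emph{Solitons and scattering for the cubic-quintic nonlinear Schr\"odinger equation on $\R^3$}, Arch. Ration. Mech. Anal. 225 (2017), 469--548.
\bibitem{Kw} M. K. Kwong, \emph{Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$}, Arch. Rational Mech. Anal. 105 (1989), 243--266.
\bibitem{LR} M. Lewin, S. Rota Nodari, \emph{The double-power nonlinear Schr\"odinger equation and its generalizations: uniqueness, non-degeneracy and applications}, Calc. Var. Partial Differential Equations 59 (2020), Paper No. 197.
\bibitem{LN} Y. Li, W.-M. Ni, \emph{Radial symmetry of positive solutions of nonlinear elliptic equations in $\R^n$}, Comm. Partial Differential Equations 18 (1993), 1043--1054.
\bibitem{Luo1} H. Luo, \emph{Uniqueness and nondegeneracy of positive finite-energy solutions to the pure-power Born--Infeld equation}, arXiv:2611.13735.
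\bibitem{Luo2} H. Luo, \emph{Uniqueness of positive normalized solutions for the double-power nonlinear Schr\"odinger equation in $\R^3$}, arXiv:2611.38524.
\bibitem{Mc} K. McLeod, \emph{Uniqueness of positive radial solutions of $\Delta u+f(u)=0$ in $\R^n$, II}, Trans. Amer. Math. Soc. 339 (1993), 495--505.
\bibitem{MZ1} J. Mederski, X. Zeng, \emph{Normalized ground state solutions to the nonlinear Born--Infeld problem}, arXiv:2611.18361.
\bibitem{MZ2} J. Mederski, X. Zeng, \emph{Normalized ground states for the nonlinear Born--Infeld problem with Sobolev-critical and supercritical growth}, arXiv:2611.33502.
\bibitem{ST} J. Serrin, M. Tang, \emph{Uniqueness of ground states for quasilinear elliptic equations}, Indiana Univ. Math. J. 49 (2000), 897--923.
\bibitem{SZ} J. Serrin, H. Zou, \emph{Symmetry of ground states of quasilinear elliptic equations}, Arch. Ration. Mech. Anal. 148 (1999), 265--290.
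\bibitem{ZWZ} J. Zhang, C. Wang, S. Zhu, \emph{Monotonicity conjectures and sharp stability for solitons of the cubic-quintic NLS on $\R^3$}, arXiv:2511.00471.
\end{thebibliography}

\end{document}
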